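\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\newcommand{\tick}{\heartsuit}
\newcommand{\bbot}{\mathord{\perp\!\!\!\perp}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\To}{\Rightarrow}
\newcommand{\wk}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\below}{\sqsubseteq}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\cst}[1]{\underline{#1}}
\newcommand{\pp}{\mathbin{\|}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\transl}[1]{[\![#1]\!]}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}

\title{Observable criteria as heights\\ and a classification of interactive equivalences}
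\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A testing equivalence depends on a criterion, which says when a closed
system counts as successful. We determine all equivalences arising from
criteria that ignore silent steps and whatever follows the first
success. There are continuum many such criteria. We prove that, in any
calculus whose tests can be monitored, the induced equivalence depends
only on an ordinal at most $\omega$, the \emph{height} of the criterion.

For CCS, and for the innocent strategies of Hirschowitz and Pous,
distinct heights give distinct equivalences, so these equivalences form
a chain of type $\omega+1$. Height $1$ is may testing, height $2$ is
fair testing, and height $\omega$ is weak bisimilarity on image-finite
processes. All are decidable on finite-state processes.

We then show that criteria which treat divergence as catastrophic give a
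second chain, containing must testing, and that translations satisfying
operational correspondence are guaranteed to reflect exactly the heights
up to $3$.
\end{abstract}

\section{Overview}

\paragraph{Testing and its parameter}
Two programs are testing equivalent when they pass the same
tests~\cite{DH}. This leaves open what passing means. One may require
that the closed system formed by program and test can succeed
(\emph{may} testing), that it cannot avoid succeeding (\emph{must}
testing), or that it never loses the possibility of succeeding
(\emph{fair} testing~\cite{BRV,NC,RV}).

Hirschowitz and Pous~\cite{HP} make this choice a parameter. Any class
of closed behaviours, called an \emph{observable criterion}, induces an
\emph{interactive equivalence}. They ask how criteria should be
constrained, which equivalence a criterion induces on CCS through their
model, and how such equivalences behave under translations. Their model
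was later proved fully abstract for fair testing~\cite{H13,H14}, and its
analogue for the $\pi$-calculus for all criteria closed under strong
bisimilarity~\cite{EHS}. These results carry a given equivalence from
syntax to semantics. They do not say which equivalences there are, and
fair testing was singled out in~\cite{H13} as one of the finest.

We impose one constraint, and list all the equivalences that remain. Call
a criterion \emph{invariant} if it is closed under weak bisimilarity and
disregards what happens after the first success action, or \emph{tick}.
No logical definability, continuity or computability is assumed.

\paragraph{From criteria to heights}
As far as invariant criteria can tell, a closed behaviour is just an
element of $\Lambda=\Nat\cup\{\omega\}$, its \emph{rung}. An invariant
criterion is therefore an arbitrary subset of $\Lambda$. Its
\emph{height} is the least $h$ such that it contains all or none of the
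rungs $\geq h$. Our main result, Theorem~\ref{thm:class}, is that the
height determines the equivalence. In particular, any two invariant
criteria induce comparable equivalences.

\paragraph{Monitors}
The theorem holds in any calculus in which a test can be run under a
\emph{monitor}, a process that intercepts its tick and delivers a verdict
of its own. For finite heights we use monitors that add a constant to the
rung. Infinite heights need much more: the criterion could be, say, `the
rung is prime', or `the rung is finite'. We prove an \emph{interpolation}
theorem: on any finite initial part of $\Lambda$, every map that respects
reachability and has large enough values is computed by a finite monitor.

\paragraph{CCS}
For CCS, no two heights give the same equivalence
(Theorem~\ref{thm:strict}). The resulting list is in
Table~\ref{tab:chain}. Fair testing turns out to be the second of
infinitely many non-trivial levels. Must testing is not invariant, as it
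detects divergence, but it belongs to a second chain which the same
method classifies (Theorem~\ref{thm:must}). Both classifications carry
over to innocent strategies. This identifies the equivalence induced on
CCS by the translation of~\cite{HP}, for every invariant criterion
(Corollary~\ref{cor:hp}).

\begin{table}[t]
\centering
\begin{tabular}{|c|l|l|}
\hline
Height & A criterion of that height & Equivalence on CCS\\ \hline
$0$ & no condition & total\\
$1$ & success is possible & may testing\\
$2$ & success always remains possible & fair testing\\
$3$ & the rung is $2$ & finest reflected by all valid translations\\
$n+1$ & the rung is $n$ & strictly finer than height $n$\\
$\omega$ & the rung is finite & weak bisimilarity, if image-finite\\ \hline
\end{tabular}
\caption{The equivalences induced by invariant criteria}
\label{tab:chain}
\end{table}

\paragraph{Earlier work}
The description of closed behaviours by rungs is not new. The order on
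rungs is the Rieger--Nishimura ladder of one-variable intuitionistic
logic~\cite{Rieger,Nishimura}, and in concurrency it goes back to
Fournet and Gonthier's study of bisimilarity with a single
barb~\cite{FG}, which is the closest work to ours. They show that the
corresponding congruence is a limit bisimulation in the asynchronous
$\pi$-calculus, and is fair testing in the join calculus. Our height
$\omega$ is the analogue of that congruence, and Theorem~\ref{thm:limit}
is a CCS counterpart of their first result. What we add is the
classification over all criteria, with its strict chain of intermediate
levels.

Abramsky~\cite{Abramsky} obtains observation equivalence by testing, with
tests that can copy a process and quantify over its runs. Our tests are
ordinary processes. Boreale et al.~\cite{BDP} compare the congruences
generated by a few chosen observables, and Valmari~\cite{Valmari}
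classifies linear-time congruences.

\paragraph{Perspectives}
Programs under test are assumed not to tick themselves, as is usual in
testing theory. There is a single tick, and this matters
(Remark~\ref{rk:two}). The spatially fair must criterion of~\cite{HP}
depends on the concurrency in infinite plays, and falls under neither of
our classifications. We also leave open a test-free description of each
finite height above $2$, and general conditions for a translation to
preserve a given height.

\paragraph{Notation}
A \emph{graph} is a labelled transition system, of any size. We use CCS
notation for vertices, with arbitrary sums. We write $x\To x'$, and say
that $x$ \emph{reaches} $x'$, if there is a possibly empty path of
$\tau$-edges from $x$ to $x'$. We write $x\wk{w}x'$, and call $x'$ a
\emph{$w$-derivative} of $x$, if there is a path whose labels other than
$\tau$ spell the word $w$. We put $\omega+k=\omega$ for $k\in\Nat$.

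\section{Behaviours as rungs}

\subsection{Processes, tests, and criteria}

Fix a non-empty set $A$ of actions. A \emph{process} is a vertex of a
graph labelled in $A\cup\{\tau\}$. A \emph{test} is a vertex of a graph
labelled in $A\cup\{\tau,\tick\}$, and a \emph{behaviour} is a vertex of
a graph labelled in $\{\tau,\tick\}$. The behaviour $P\pp T$ moves by
following a $\tau$-edge of $P$, or a $\tau$- or $\tick$-edge of $T$, or,
with label $\tau$, an edge of each carrying the same action. This is CCS
parallel composition with all channels restricted, the actions of $T$
being named after their complements. Thus
\begin{equation}\label{eq:zip}
P\pp T\To P'\pp T' \quad\text{iff}\quad
P\wk{w}P' \text{ and } T\wk{w}T' \text{ for some } w\in A^*.
\end{equation}
A behaviour is \emph{live} if it reaches the source of a $\tick$-edge,
and \emph{dead} otherwise.

\begin{defn}
Let $\simeq$ be the largest symmetric relation on behaviours such that,
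whenever $B\simeq D$, the behaviour $B$ is live iff $D$ is, and
$B\To B'$ implies $D\To D'$ for some $D'\simeq B'$. A \emph{criterion}
is a class $\bbot$ of behaviours. It is \emph{invariant} if it is closed
under $\simeq$.
\end{defn}

Equivalently, $\simeq$ is weak bisimilarity after all $\tick$-edges have
been redirected to the inactive vertex $0$.

\subsection{The ladder}

Besides its usual order, $\Lambda$ carries the partial order
\[ j\below i \quad\text{iff}\quad j=i \ \text{ or }\ j+2\leq i. \]
Put $\down i=\{j\mid j\below i\}$. So $\down0=\{0\}$, $\down1=\{1\}$ and
$\down\omega=\Lambda$.

\begin{lem}\label{lem:rung}
On any class of behaviours closed under $\To$, there is a unique map
$\rho$ to $\Lambda$ such that
\begin{enumerate}
\item[(a)] $\rho(B)=0$ iff $B$ is dead;
\item[(b)] $\{\rho(B')\mid B\To B'\}=\down\rho(B)$.
\end{enumerate}
We call $\rho(B)$ the \emph{rung} of $B$. A live behaviour has rung $k+1$
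iff $k\in\Nat$ is the least rung that it does not reach. Moreover,
$B\simeq D$ iff $\rho(B)=\rho(D)$.
\end{lem}

\begin{proof}
Let $X_0$ consist of the dead behaviours, $X_{k+1}$ of the live ones
that reach each of $X_0,\dots,X_{k-1}$ but not $X_k$, and $X_\omega$ of
those that reach every $X_k$. These classes form a partition. A member of
$X_{k+1}$ reaches no $X_j$ with $j>k+1$, since members of such an $X_j$
reach $X_k$. Hence the map with fibres $X_i$ satisfies (a) and (b).

For $i\geq1$, we have $i=k+1$ iff $k$ is the least natural number outside
$\down i$. By induction on $k$, any map satisfying (a) and (b) therefore
has fibres $X_k$. By the same induction, each $X_k$ is closed under
$\simeq$. Conversely, (a) and (b) show that equality of rungs is
contained in $\simeq$.
\end{proof}

\begin{ex}
Define
\[
\cst0=0,\quad \cst1=\tick.0,\quad \cst2=\tick.0+\tau.0,\quad
\cst{k+3}=\tau.\cst k+\tau.\cst{k+1},\quad
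\cst\omega=\textstyle\sum_{k\in\Nat}\tau.\cst k .
\]
Then $\cst i$ has rung $i$, and so does $P\pp\cst i$ for any process $P$.
\end{ex}

From now on we identify invariant criteria with subsets of $\Lambda$. The
may criterion is $\Lambda\setminus\{0\}$, and the fair criterion is
$\{1\}$.

\begin{defn}
The \emph{height} of $\bbot\subseteq\Lambda$ is the least $h\in\Lambda$
such that $\bbot$ contains all or none of $\{i\in\Lambda\mid i\geq h\}$.
\end{defn}

\section{Tests as functions}

Let $X$ be a set of processes closed under $\To$. A test $T$
\emph{realises} $F\colon X\to\Lambda$ if $\rho(x\pp T)=F(x)$ for all
$x\in X$. Such an $F$ is \emph{monotone}, in the sense that $x\To x'$
implies $F(x')\below F(x)$. In this section we construct tests that
realise prescribed monotone maps.

An \emph{up-set} is a subset $\varphi\subseteq X$ such that
$x\To x'\in\varphi$ implies $x\in\varphi$. For $a\below b$, let
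$[\varphi;a,b]$ be the monotone map equal to $b$ on $\varphi$ and to $a$
elsewhere. We use the same terminology on $\Lambda_n=\{0,\dots,n\}$,
reading $x\To x'$ as $x'\below x$.

\subsection{Sums and prefixes}

\begin{lem}\label{lem:sum}
Let $(T_i)_{i\in I}$ be a non-empty family of tests realising maps
$F_i\geq1$ on $X$. Let $H$ be monotone, and suppose that for all $x$:
\begin{enumerate}
\item[(i)] $F_i(x)\below H(x)$ for all $i$;
\item[(ii)] if $k\in\Nat$ and $k+2\leq H(x)$, then $k\below F_i(x)$ for
some $i$, or $k=H(x')$ for some $x'$ with $x\To x'$.
\end{enumerate}
Then $T=\sum_i\tau.T_i$ realises $H$.
\end{lem}

\begin{proof}
Label each $x\pp T$ with $H(x)$, and all other behaviours that these
reach with their rung. Each $x\pp T$ is live and $H\geq1$, which gives
condition (a) of Lemma~\ref{lem:rung}. Monotonicity and (i) give one
inclusion in (b), and (ii) gives the other. So the labelling is $\rho$.
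\end{proof}

For $\alpha\in A\cup\{\varepsilon\}$, let $\dia\alpha\varphi$ consist of
the processes having an $\alpha$-derivative in $\varphi$.

\begin{lem}\label{lem:prefix}
Let $\alpha\in A$ and $1\leq a\below b$. If $T$ realises $[\varphi;a,b]$
on the set of $\alpha$-derivatives of members of $X$, then
$T'=\tau.\cst a+\alpha.T$ realises $[\dia\alpha\varphi;a,b]$ on $X$.
\end{lem}

\begin{proof}
From $x\pp T'$, the rungs reached after the test has moved form
$\down b$ if $x\in\dia\alpha\varphi$, and $\down a$ otherwise. As
$[\dia\alpha\varphi;a,b]$ is monotone, Lemma~\ref{lem:rung} applies as
before.
\end{proof}

For a finite non-empty $E\subseteq\Nat$ with maximum $m$, put
\[
\textstyle\bigoplus E=\begin{cases} m+2&\text{if } m-1\in E,\\ m&\text{otherwise,}\end{cases}
\]
and $a\oplus b=\bigoplus\{a,b\}$. Inspecting the two cases gives three
facts:
\begin{enumerate}
\item[(J1)] every $e\in E$ satisfies $e\below\bigoplus E$;
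\item[(J2)] if $k+2\leq\bigoplus E$, then $k\below e$ for some $e\in E$;
\item[(J3)] adding elements of $\down\bigoplus E$ to $E$ does not change
$\bigoplus E$.
\end{enumerate}
We extend $\oplus$ pointwise to maps. It does not preserve monotonicity
in general.

\subsection{Sharp sets}

\begin{defn}
A \emph{system} on $X$, or on $\Lambda_n$, is a set $\R$ of monotone maps
with values in $\{K,K+1,\dots\}$, for some $K\geq1$, which contains all
constants $\geq K$, and contains $F\oplus G$ whenever $F,G\in\R$ and
$F\oplus G$ is monotone. An up-set $\varphi$ is \emph{sharp} if
$[\varphi;a,b]\in\R$ for all large enough $a$ and all finite $b$ with
$a\below b$.
\end{defn}

By Lemma~\ref{lem:sum}, (J1) and (J2), the maps
$X\to\Nat\setminus\{0\}$ realised by finite tests form a system $\R_X$.

\begin{lem}\label{lem:gap}
If a member $F$ of a system equals $b$ on an up-set $\varphi$ and is at
most $b-3$ elsewhere, then $\varphi$ is sharp.
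\end{lem}

\begin{proof}
If $\varphi$ is the whole domain, the constants suffice. Otherwise the
system contains the constants $b-1$ and $c=b+1$. Writing $(u,v)$ for
$[\varphi;u,v]$, it contains in turn
\begin{align*}
F\oplus(b-1)&=(b-1,b+2), & F\oplus c&=(c,c+2),\\
(b-1,b+2)\oplus c&=(c,c+3), & (b-1,b+2)\oplus(c,c+2)&=(c,c+4).
\end{align*}
Since $(c,d)\oplus(c,d+1)=(c,d+3)$, it contains $(c,d)$ for all
$d\geq c+2$. Finally, $(c,d)\oplus a=(a,d)$ whenever $c+2\leq a\below d$.
\end{proof}

\begin{lem}\label{lem:lattice}
Sharp sets are closed under finite unions and intersections.
\end{lem}

\begin{proof}
The empty set and the whole domain are sharp. Let $\varphi$ and $\psi$ be
sharp. Then $[\varphi\cup\psi;a,b]=[\varphi;a,b]\oplus[\psi;a,b]$. For
the intersection, take $\ell$ large and $N\geq\ell+2$. We list the values
of a map on the points lying in neither set, in $\varphi$ only, in $\psi$
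only, and in both. The system contains
\begin{align*}
[\varphi;\ell,N]\oplus[\psi;\ell,N+1]&=(\ell,N,N+1,N+3),\\
[\varphi;\ell,N+2]\oplus[\psi;\ell,N+1]&=(\ell,N+2,N+1,N+4).
\end{align*}
Applying $\oplus$ to these two gives $(\ell,N+2,N+1,N+6)$. All three maps
are monotone, and Lemma~\ref{lem:gap} applies to the last.
\end{proof}

\subsection{Interpolation}

We also need sums whose pointwise value is not monotone. For monotone
$F,G\colon\Lambda_n\to\Nat$, define $H=F\boxplus G$ by induction on $x$:
\[
\textstyle H(x)=\bigoplus\bigl(\{F(x),G(x)\}\cup\{H(x')\mid x'+2\leq x\}\bigr).
\]
By (J1), $H$ is monotone and satisfies condition (i) of
Lemma~\ref{lem:sum} with respect to $F$ and $G$. By (J2) and induction on
$x$, it satisfies condition (ii). By (J3) and induction on $x$, it equals
$F\oplus G$ whenever the latter is monotone.

For $K\geq1$, let $\R_{n,K}$ be the closure under $\boxplus$ of the maps
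$[\Lambda_n\setminus\{0\};a,b]$ with $K\leq a\below b<\omega$, which we
call \emph{generators}. It is a system on $\Lambda_n$.

\begin{thm}[Interpolation]\label{thm:interp}
For all $n$ and $K$ there is a $K'$ such that $\R_{n,K}$ contains every
monotone map $\Lambda_n\to\{K',K'+1,\dots\}$.
\end{thm}

The proof is given in Appendix~\ref{app:interp}. To turn these maps into
tests, consider up-sets $\psi\subseteq\varphi$ of $X$. Form the graph
with vertex set $\varphi$, the $\tau$-edges of $X$ between these
vertices, and a $\tick$-loop at each member of $\psi$. Let $r(x)$ be the
rung of $x\in\varphi$ in this graph, so that $r(x)\geq1$ iff $x\in\psi$.
Assume that $r\leq n$ on $\varphi$. Fix $\ell\geq1$ and $K\geq\ell+2$.
For $F\in\R_{n,K}$, let $\widehat F$ be $F\circ r$ on $\varphi$, and
$\ell$ on the rest of $X$.

\begin{lem}\label{lem:transfer}
Suppose given a test realising $\widehat F$ for each generator $F$. Then,
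for every $F\in\R_{n,K}$, the map $\widehat F$ is realised by a test
built from finitely many of these with the operation
$\tau.(-)+\tau.(-)$.
\end{lem}

\begin{proof}
Let $H=F\boxplus G$. We check the hypotheses of Lemma~\ref{lem:sum} for
$\widehat F$, $\widehat G$ and $\widehat H$. The map $\widehat H$ is
monotone, because $r$ and $H$ are and $H\geq\ell+2$. Conditions (i) and
(ii) are trivial outside $\varphi$. On $\varphi$ they follow from the
same conditions for $H$, since every $j\below r(x)$ is $r(x')$ for some
$x'\in\varphi$ with $x\To x'$.
\end{proof}

\section{Interactive equivalences}

\subsection{Calculi and monitors}

\begin{defn}
A \emph{calculus} consists of a class of \emph{programs}, a class of
\emph{observers}, and a behaviour $P*T$ for each program $P$ and observer
$T$. For a criterion $\bbot$ and for $n\in\Lambda$, put
\begin{align*}
P\sim_{\bbot}Q &\quad\text{iff}\quad
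  \text{for all $T$, }\ P*T\in\bbot\iff Q*T\in\bbot;\\
P\equiv_n Q &\quad\text{iff}\quad
  \text{for all $T$, }\ \min(\rho(P*T),n)=\min(\rho(Q*T),n).
\end{align*}
\end{defn}

The relations $\equiv_n$ decrease as $n$ grows, and $\equiv_\omega$ is the
intersection of the others.

A \emph{monitor} is a countable test over a single action $t$, with no
infinite path, and with at most one $t$-edge on each path. For a
behaviour $B$, let $B^\circ$ be the process obtained by renaming $\tick$
to $t$, and put $M[B]=B^\circ\pp M$.

\begin{defn}
A calculus is \emph{closed under monitors} if, for every observer $T$ and
monitor $M$, there is an observer $M[T]$ such that
$P*M[T]\simeq M[P*T]$ for all programs $P$.
\end{defn}

\begin{ex}\label{ex:ccs}
By \emph{CCS} we mean the calculus of processes and tests, with $\pp$. It
is closed under monitors. The test $M[T]$ runs $M$ and $T$ side by side,
following the edges of $M$ not labelled $t$ and those of $T$ not labelled
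$\tick$. When $T$ has a $\tick$-edge and $M$ has a $t$-edge to $M'$, it
also has a $\tau$-edge to $M'$, discarding $T$.

In the $\pi$-calculus, first-order or higher-order, with tick-free
programs and countable guarded sums in which $\tau$ and $\tick$ are
guards, one takes $M[T]=\nu t.(T[\bar t/\tick]\mid M)$ for a fresh $t$.
\end{ex}

\begin{lem}\label{lem:shift}
For $k\geq1$, the monitor
$S_k=\tick.0+\sum_{j\leq k-2}\tau.\cst j+t.\cst{k-1}$ satisfies
$\rho(S_k[B])=\rho(B)+k$ for all $B$.
\end{lem}

\begin{proof}
Label each $S_k[B]$, which is live, with $\rho(B)+k$. The labels that it
reaches before the monitor moves are the $j+k$ with $j\below\rho(B)$. The
rungs that it reaches afterwards are $0,\dots,k-2$, together with $k-1$
exactly when $\rho(B)\geq1$. The union is $\down(\rho(B)+k)$, so
Lemma~\ref{lem:rung} applies.
\end{proof}

\begin{lem}\label{lem:amplify}
If $\rho(B)<\rho(B')$, then for every large enough $c\in\Nat$ there is a
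monitor $M$ with $\rho(M[B])=c$ and $\rho(M[B'])=\omega$.
\end{lem}

\begin{proof}
Let $i=\rho(B)$, which is finite. By Lemma~\ref{lem:prefix}, for
$1\leq a\below b$, the monitor $\tau.\cst a+t.\cst b$ sends dead
behaviours to rung $a$ and live ones to rung $b$. Taking $a=c$ and
$b=\omega$ settles the case $i=0$.

Let $i\geq1$. Let $X$ consist of the $D^\circ$ such that $D$ is reached
by $B$ or $B'$ and $\rho(D)\leq i$. We apply Lemma~\ref{lem:transfer} with
$\varphi=X$, with $\psi$ given by the live behaviours, and with $n=i$,
$\ell=1$, $K=3$. Here $r(D^\circ)=\rho(D)$, and the generators are
realised by the monitors above. Let $K'$ be given by
Theorem~\ref{thm:interp}, and let $c\geq K'$.

The element $i-1$ is maximal in $\Lambda_i$ for $\below$. So for every
$N\geq c+2$ the map $[\{i-1\};c,N]$ is monotone, and we obtain a finite
monitor $M_N$ such that, for $D^\circ\in X$,
\[
\rho(M_N[D])=\begin{cases}N&\text{if }\rho(D)=i-1,\\ c&\text{otherwise.}\end{cases}
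\]
Put $M=\sum_N\tau.M_N$. As $B$ does not reach rung $i-1$, each $M_N$
realises the constant $c$ on the processes reached by $B^\circ$. By
Lemma~\ref{lem:sum}, so does $M$. On the other hand,
$\rho(B')\geq i+1$, so $B'$ does reach rung $i-1$. Hence $M[B']$ reaches
every finite rung $N\geq c+2$, and has rung $\omega$.
\end{proof}

\subsection{Classification}

\begin{thm}\label{thm:class}
In a calculus closed under monitors, every invariant criterion $\bbot$ of
height $h$ satisfies ${\sim_{\bbot}}={\equiv_h}$.
\end{thm}

\begin{proof}
Whether a behaviour $B$ lies in $\bbot$ depends only on
$\min(\rho(B),h)$, so $P\equiv_hQ$ implies $P\sim_{\bbot}Q$.

Conversely, assume $P\not\equiv_hQ$. Up to exchanging $P$ and $Q$, there
is a $T$ such that $i=\rho(P*T)$ and $j=\rho(Q*T)$ satisfy $i<j$ and
$i<h$.

Suppose that $h$ is finite. By its minimality, $\bbot$ separates $h-1$
from every rung $\geq h$. Let $k=h-1-i$, and let $T'$ be $T$ if $k=0$ and
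$S_k[T]$ otherwise. By Lemma~\ref{lem:shift}, $\rho(P*T')=h-1$ and
$\rho(Q*T')\geq h$.

Suppose that $h=\omega$. Then $\bbot$ separates $\omega$ from arbitrarily
large $c\in\Nat$. For some such $c$, Lemma~\ref{lem:amplify} provides
$T'=M[T]$ with $\rho(P*T')=c$ and $\rho(Q*T')=\omega$.

In both cases $T'$ shows that $P\not\sim_{\bbot}Q$.
\end{proof}

In particular, $\equiv_1$ is may testing equivalence and $\equiv_2$ is
fair testing equivalence. Every height occurs: $\emptyset$ has height
$0$, $\{n\}$ has height $n+1$, and $\Nat$ has height $\omega$.

\begin{rk}
Finite heights only require the finite monitors $S_k$. For height
$\omega$, each infinite sum $\sum_N\tau.M_N$ that we used, including
$\cst\omega$, may be replaced by the nested sums
$M^N=\tau.M_N+\tau.M^{N+1}$, with the same rungs by
Lemma~\ref{lem:rung}. So the theorem also holds for calculi with infinite
terms and finite sums, such as those of~\cite{H14,EHS}, on tick-free
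programs.
\end{rk}

\section{The case of CCS}

\subsection{Strictness}

\begin{lem}\label{lem:step}
Let $n\in\Nat$. Suppose that, for all $w\in A^*$, every $w$-derivative of
$P$ is related by $\equiv_n$ to some $w$-derivative of $Q$, and
conversely. Then $P\equiv_{n+1}Q$.
\end{lem}

\begin{proof}
Let $T$ be a test. By~\eqref{eq:zip}, $P\pp T$ is live iff $Q\pp T$ is,
and for each $k<n$, one reaches rung $k$ iff the other does. By
Lemma~\ref{lem:rung}, these data determine whether a behaviour has rung
$j$, for each $j\leq n$.
\end{proof}

By induction on $n$, weakly bisimilar processes are therefore related by
every $\equiv_n$.

\begin{thm}\label{thm:strict}
For each $n\in\Nat$ there are finite-state processes over one action that
are related by $\equiv_n$ but not by $\equiv_{n+1}$. Hence the
equivalences induced on CCS by invariant criteria form a chain of type
$\omega+1$, and two invariant criteria induce the same equivalence iff
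they have the same height.
\end{thm}

\begin{proof}
Fix an action, call it $t$, and put $L_i=\cst i^{\,\circ}$ for
$i\in\Lambda$. The $\varepsilon$-derivatives of $L_i$ are the $L_m$ with
$m\below i$. For $i\geq1$, its traces are $\varepsilon$ and $t$, and its
only $t$-derivative is $L_0=0$.

\emph{Cases $n=0,1$.} The test $t.\cst1$ sends $L_0$, $L_1$, $L_2$ to
rungs $0$, $1$, $3$. We have $L_0\equiv_0L_1$ trivially, and
$L_1\equiv_1L_2$ by Lemma~\ref{lem:step}.

\emph{Case $n=2$.} Let
\[ P=t.P+\tau.0,\qquad R=t.R,\qquad Q=t.Q+\tau.0+\tau.R. \]
These three processes have the same traces, so they are related by
$\equiv_1$. For each $w\in t^*$, the $w$-derivatives of $P$ are $P,0$,
and those of $Q$ are $Q,0,R$. So $P\equiv_2Q$ by Lemma~\ref{lem:step}.
Now let $T=t.(\tick.0+\tau.T)$. The behaviour $P\pp T$ is live, and
everything that it reaches can in turn reach the dead behaviour
$0\pp T$. So it does not reach rung $1$, and has rung $2$. But $Q\pp T$
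reaches both $0\pp T$ and $R\pp T$, of rungs $0$ and $1$, so its rung is
at least $3$.

\emph{Case $n\geq3$.} We first observe the following, for any $i\geq2$
and any test $T$.
\begin{itemize}
\item[($\dagger$)] Let $Z$ be the set of all $0\pp T'$ with $T\To T'$ or
$T\wk{t}T'$. Then $L_i\pp T$ reaches every member of $Z$, and every
behaviour that it reaches can in turn reach one that is $\simeq$ to a
member of $Z$.
\end{itemize}
The first part is clear. For the second, suppose that
$L_i\pp T\To L_m\pp T'$. If $m\neq1$, then $L_m\To0$. If $m=1$, then
$T\To T'$. In that case either $T'$ has a $t$-derivative $T''$, and we
reach $0\pp T''$, or it has none, and $L_1\pp T'\simeq0\pp T'$.

We claim that $L_i\equiv_nL_j$ whenever $n\geq3$ and $i,j\geq n-1$. Let
$n=3$. For $k\in\{0,1\}$ we have $\down k=\{k\}$, so by ($\dagger$),
$L_i\pp T$ reaches rung $k$ iff some member of $Z$ has rung $k$. This does
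not depend on $i\geq2$, and neither does liveness, so the claim holds.
Now assume it for $n$, and let $i,j\geq n$. Consider an
$\varepsilon$-derivative $L_m$ of $L_i$. If $m\leq n-2$, it is also one of
$L_j$. Otherwise $L_m\equiv_nL_j$. The $t$-derivatives coincide, so by
symmetry Lemma~\ref{lem:step} gives $L_i\equiv_{n+1}L_j$.

In particular, $L_{n-1}\equiv_nL_n$. By Lemma~\ref{lem:shift}, the test
$S_1$ sends these processes to rungs $n$ and $n+1$, so
$L_{n-1}\not\equiv_{n+1}L_n$.
\end{proof}

\begin{rk}\label{rk:two}
With two ticks the list would be incomplete. Consider the criterion `some
reachable vertex has a $\tick_1$-edge and reaches no $\tick_2$-edge'.
By~\eqref{eq:zip}, it observes exactly the pairs $(w,V)$ such that some
$w$-derivative has no trace in $V$. The resulting equivalence, known as
\emph{impossible futures}, is strictly finer than fair testing~\cite{RV}.
Yet it relates the processes $P$ and $Q$ of the case $n=2$, so it is none
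of the $\equiv_n$.
\end{rk}

\subsection{The limit}

A process is \emph{image-finite} if each of its derivatives has finitely
many $\alpha$-derivatives, for every $\alpha\in A\cup\{\varepsilon\}$.

\begin{thm}\label{thm:limit}
On image-finite processes, $\equiv_\omega$ is weak bisimilarity.
\end{thm}

\begin{proof}
One inclusion was noted after Lemma~\ref{lem:step}. For the other, we work
among the derivatives of two given image-finite processes. Let $\U$
consist of the up-sets $\varphi$ such that $\varphi\cap X$ is sharp for
$\R_X$, for every finite set $X$ closed under $\To$. By
Lemma~\ref{lem:lattice}, $\U$ is closed under finite unions and
intersections. By Lemma~\ref{lem:prefix} and image-finiteness, it is
closed under $\dia\alpha$ for $\alpha\in A$.

We show that if $\psi\subseteq\varphi$ are in $\U$, then so is
$\chi=\dia\varepsilon(\varphi\setminus\psi)$. Fix $X$, intersect all sets
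with it, and define $r$ as for Lemma~\ref{lem:transfer}. Since $X$ is
finite, $r\leq n$ for some finite $n\geq1$. Take $\ell$ large and
$K=\ell+2$. For a generator $F$ with values $a\below b$, the monotone map
$\widehat F$ equals $[\varphi;\ell,a]\oplus[\psi;\ell,b]$, so it lies in
$\R_X$. Hence $\widehat F\in\R_X$ for all $F\in\R_{n,K}$.

By Theorem~\ref{thm:interp}, this applies to
$F=[\Lambda_n\setminus\{1\};a,a+3]$ for large $a$. Now
$\chi\subseteq\varphi$, and $x\in\varphi$ lies in $\chi$ iff
$0\below r(x)$, that is, iff $r(x)\neq1$. So $\widehat F$ equals $a+3$ on
$\chi$ and is at most $a$ elsewhere. By Lemma~\ref{lem:gap}, $\chi$ is
sharp.

Any Boolean combination $\theta$ of members of $\U$ is a finite union of
differences $\varphi\setminus\psi$ as above. Therefore $\U$ contains
$\dia\varepsilon\theta$ and
$\dia\alpha\theta=\dia\alpha\dia\varepsilon\theta$. By induction, every
formula built from Boolean connectives and these modalities defines a
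Boolean combination of members of $\U$. By the Hennessy--Milner
theorem~\cite{HM}, two image-finite processes that are not weakly
bisimilar are separated by such a formula. They are thus separated by a
member of $\U$, and some finite test sends them to different rungs.
\end{proof}

\begin{ex}
No invariant criterion yields weak bisimilarity on all processes. Indeed,
$\sum_{i\in\Nat}t.L_i$ and $\sum_{i\in\Lambda}t.L_i$ are related by every
$\equiv_n$, by induction, using Lemma~\ref{lem:step} and the claim in the
proof of Theorem~\ref{thm:strict}. They are not weakly bisimilar, since
$S_1$ separates $L_\omega$ from each other $L_i$.
\end{ex}

\subsection{Decidability}

The next result is due to Rensink and Vogler~\cite{RV} for fair testing.
Our proof uses partial model checking~\cite{Andersen}.

\begin{cor}
For each invariant criterion, computable or not, $\sim_{\bbot}$ is
decidable in exponential time on processes given by finite graphs.
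\end{cor}

\begin{proof}
For height $\omega$ the relation is weak bisimilarity, which is decidable
in polynomial time~\cite{KS}. Let the height be $n\in\Nat$. For each
vertex $p$, let $Y_{p,-1}$ be the property of a test $T$ that $p\pp T$ is
live. For $0\leq k<n$, let $Y_{p,k}$ be the property that $p\pp T$
reaches rung $k$. For each $k$ in turn, $(Y_{p,k})_p$ is the least
solution of
\[
Y_{p,k}=Z_{p,k}\vee\Diamond_\tau Y_{p,k}
\vee\bigvee_{p\xrightarrow{\tau}p'}Y_{p',k}
\vee\bigvee_{p\xrightarrow{\alpha}p',\ \alpha\in A}\Diamond_\alpha Y_{p',k},
\]
where the $\Diamond$ are one-step modalities,
$Z_{p,-1}=\Diamond_\tick\top$, and
$Z_{p,k}=\neg Y_{p,k-1}\wedge\bigwedge_{-1\leq j<k-1}Y_{p,j}$ for
$k\geq0$. By Lemma~\ref{lem:rung}, the latter says that $p\pp T$ has rung
$k$.

Thus $P\not\equiv_nQ$ iff
$\bigvee_{0\leq k<n}\neg(Z_{P,k}\leftrightarrow Z_{Q,k})$ is satisfiable.
The equations and their duals form an alternating parity tree automaton
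of polynomial size, and non-emptiness of such automata is decidable in
exponential time~\cite{Wilke}.
\end{proof}

\subsection{Must testing}

A behaviour is \emph{divergent} if an infinite path of $\tau$-edges starts
from it, and \emph{convergent} otherwise.

\begin{defn}
A criterion is \emph{strict} if it contains all or none of the divergent
behaviours, and is closed under $\simeq$ among convergent ones. Its
\emph{height} is that of the set of rungs of its convergent members. Put
$P\equiv^{\uparrow}_nQ$ if, for all $T$, the behaviours $P\pp T$ and
$Q\pp T$ are both divergent, or are both convergent with the same value of
$\min(\rho(-),n)$.
\end{defn}

The must criterion, that every maximal path contains a tick, consists of
the convergent behaviours of rung $1$. It is strict, of height $2$.

\begin{thm}\label{thm:must}
A strict criterion of height $h$ that is neither empty nor total induces
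$\equiv^{\uparrow}_{\max(h,1)}$ on CCS. Both $\equiv^{\uparrow}_2$ and
$\equiv^{\uparrow}_3$ are must testing equivalence, and there is no other
coincidence among the $\equiv^{\uparrow}_n$ with $n\geq1$.
\end{thm}

\begin{proof}
Clearly $\equiv^{\uparrow}_{\max(h,1)}$ is contained in $\sim_{\bbot}$.
For the converse, note that with $M[T]$ as in Example~\ref{ex:ccs},
$P\pp M[T]$ diverges iff $P\pp T$ does. Indeed, $M$ may stay idle, it has
no infinite path, and any silent path of the process after $T$ has been
discarded was already available just before.

Let $P\sim_{\bbot}Q$. Choose a rung $c$ whose convergent behaviours are
separated by $\bbot$ from the divergent ones. The monitor $\cst c$ shows
that $P\pp T$ and $Q\pp T$ converge or diverge together. When they
converge, the proof of Theorem~\ref{thm:class} involves only convergent
behaviours, and shows that they have the same value of
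$\min(\rho(-),h)$. Finally, let $\Omega=\tau.\Omega$, and apply the
construction of Example~\ref{ex:ccs} to $M=\tau.\cst c+t.\Omega$. If
$P\pp T$ is convergent, then $P\pp M[T]$ is convergent of rung $c$ when
$P\pp T$ is dead, and divergent otherwise. So $P\pp T$ and $Q\pp T$ also
have the same value of $\min(\rho(-),1)$.

Next, let $T^\sharp$ be obtained from $T$ by deleting all $\tick$-edges,
and adding one at each vertex that had none. This does not change the
$\tau$-edges of $P\pp T$. A convergent behaviour reaches rung $1$ iff it
reaches a vertex with a $\tick$-edge and no $\tau$-edge, and it reaches
rung $0$ iff it reaches a vertex with no edge. So a convergent $P\pp T$
reaches rung $1$ iff $P\pp T^\sharp$ reaches rung $0$. By
Lemma~\ref{lem:rung}, $\equiv^{\uparrow}_2$ implies $\equiv^{\uparrow}_3$.

For $i\geq1$, whether $L_i\pp T$ diverges does not depend on $i$. Hence
the pairs used in Theorem~\ref{thm:strict} for $n=1$ and $n\geq3$ are
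related by $\equiv^{\uparrow}_n$. The tests separating them give
convergent behaviours, so they are not related by
$\equiv^{\uparrow}_{n+1}$.
\end{proof}

\section{Translations}

\subsection{From CCS to innocent strategies}

In this subsection we use the vocabulary of~\cite{HP}. Following
\cite{H14}, call an innocent strategy \emph{definite} if each player has
exactly one initial state. We test definite, tick-free strategies against
arbitrary definite ones.

By the spatial and temporal decomposition theorems of~\cite{HP}, a
definite strategy amounts to a family of definite strategies, its
\emph{residuals}, for each player and each basic move of that player. So
a definite strategy $F$ is a vertex $\Gamma(F)$ of the following graph. An
edge is a move, together with a residual for each basic move that it
comprises. Ticks are labelled $\tick$, and the other closed-world moves
are labelled $\tau$. Inputs and outputs on the channels of the initial
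position are labelled by the corresponding actions.

A state of the closed-world behaviour $\mathsf{Gl}(F)$ on a play is a
compatible family of states on its views. Extending a state on a finite
play by one move therefore means choosing a residual for each new basic
move. So the graph of these states and their one-move extensions is
strongly bisimilar to $\Gamma(F)$ without its action edges. We apply
criteria to this graph. For instance, the fair criterion of~\cite{HP} is
$\{1\}$.

For a surjection $\sigma$ from the channels of the position of $F$ to
some set, let $F\sigma$ be the same strategy on the position whose
channels have been identified along $\sigma$.

\begin{prop}\label{prop:strat}
For any invariant or strict criterion, two strategies $F$ and $F'$ on the
same position are interactively equivalent iff
$\Gamma(F\sigma)\sim_{\bbot}\Gamma(F'\sigma)$ in CCS for all $\sigma$.
\end{prop}

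\begin{proof}
A test for $F$ is a strategy $G$ on a position glued to that of $F$ along
channels. The glueing identifies the channels of $F$ along some $\sigma$.
Each closed-world move of $[F,G]$ is played within one team, or is a
synchronisation between the teams on a shared initial channel. So its
behaviour is strongly bisimilar to $\Gamma(F\sigma)\pp T$, where $T$ is
the graph of $G$ on the glued channels, with its actions complemented.
This $T$ does not depend on $F$.

Conversely, consider any $\sigma$ and any test $T$ over its codomain. Let
a single player know all these channels, glue it along $\sigma$, and let
it play the unfolding of $T$, using channel creations for $\tau$-edges.
This again yields $\Gamma(F\sigma)\pp T$, up to strong bisimilarity. Both
kinds of criteria are closed under strong bisimilarity.
\end{proof}

\begin{cor}\label{cor:hp}
The interactive equivalences that invariant criteria induce on innocent
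strategies form a chain of type $\omega+1$, indexed by height. If $\bbot$
has height $h$, and $P,Q$ are tick-free CCS terms with guarded recursion
over the same channels, then their translations satisfy
\[ \transl P\sim_{\bbot}\transl Q \quad\text{iff}\quad
P\sigma\equiv_hQ\sigma \text{ for all }\sigma. \]
\end{cor}

\begin{proof}
Combine Proposition~\ref{prop:strat} with Theorem~\ref{thm:class}. The
processes of Theorem~\ref{thm:strict} can be played by one player knowing
one channel, so the chain is strict. For the last claim,
$\Gamma(\transl P\sigma)$ is strongly bisimilar to
$\Gamma(\transl{P\sigma})$, and Hirschowitz~\cite{H14} proves that every
possibly infinite CCS term is weakly bisimilar to its translation.
\end{proof}

\subsection{Valid translations}

A \emph{translation} between calculi consists of maps $\transl-$ on
programs and on observers. It \emph{reflects} $\sim_{\bbot}$ if
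$\transl P\sim_{\bbot}\transl Q$ implies $P\sim_{\bbot}Q$.

\begin{defn}
A translation is \emph{valid} if for all $P$ and $T$ there is a map $f$,
from the behaviours reached by $P*T$ to behaviours, with
$f(P*T)=\transl P*\transl T$ and such that:
\begin{enumerate}
\item $B$ is live iff $f(B)$ is;
\item if $B\To B'$, then $f(B)\To D'\simeq f(B')$ for some $D'$;
\item if $f(B)\To D$, then $B\To B'$ and $D\To D'\simeq f(B')$ for some
$B'$ and $D'$.
\end{enumerate}
\end{defn}

These are Gorla's success sensitiveness and operational
correspondence~\cite{Gorla}, taken up to $\simeq$. Peters and van
Glabbeek~\cite{PG} relate them to coupled simulation. The classification
lets us say exactly what they guarantee for testing.

\begin{thm}
Let $\bbot$ be an invariant criterion. All valid translations reflect
$\sim_{\bbot}$ iff its height is at most $3$.
\end{thm}

\begin{proof}
Consider $f$ as above. Let $k\in\{0,1\}$, and suppose that, for all $B$,
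$\rho(B)=k$ iff $\rho(f(B))=k$. Since $\down k=\{k\}$, conditions 2 and 3
show that $B$ reaches rung $k$ iff $f(B)$ does. The supposition holds for
$k=0$ by condition 1. By Lemma~\ref{lem:rung}, it then holds for $k=1$,
and in turn $\rho(B)=2$ iff $\rho(f(B))=2$. So for heights at most $3$,
$P*T\in\bbot$ iff $\transl P*\transl T\in\bbot$, which gives reflection.

Conversely, consider the translation of CCS into itself that sends the
program $L_2=t.0+\tau.0$ to $L_3=\tau.t.0+\tau.0$, and fixes all other
programs and all tests. It is valid. For $P=L_2$, take
$f(L_2\pp T')=L_3\pp T'$ and $f(0\pp T')=0\pp T'$, and use ($\dagger$).
For other programs, take the identity. This translation identifies $L_2$
and $L_3$, which are not related by $\equiv_4$. By
Theorem~\ref{thm:class}, it does not reflect $\sim_{\bbot}$ for any height
$\geq4$.
\end{proof}

\appendix
\section{Interpolation}\label{app:interp}

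We prove Theorem~\ref{thm:interp} by induction on $n$, with $K$ fixed. For
$n=0$, the generators are the constants $\geq K$. Let $n\geq1$, and write
$\R=\R_{n,K}$. Restriction to $\Lambda_{n-1}$ commutes with $\boxplus$ and
maps generators onto generators. So the induction hypothesis gives a
$K_0\geq K$ such that
\begin{itemize}
\item[($*$)] every monotone map $\Lambda_{n-1}\to\{K_0,K_0+1,\dots\}$
extends to a member of $\R$.
\end{itemize}
We have no upper bound on the value of the extension at $n$. We first
learn to overwrite this value with a larger one, and then raise the other
values to match.

\begin{lem}\label{lem:peak}
The up-set $\{n\}$ is sharp for $\R$.
\end{lem}

\begin{proof}
For $n=1$, the required maps are generators. Let $n\geq2$, $\ell\geq K_0$
and $N\geq\ell+2$, and let $(u,v)$ be either $(N,N+1)$ or $(N+2,N+1)$.
Consider the map on $\Lambda_{n-1}$ with value $u$ at $n-2$, value $v$ at
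$n-1$ and (if $n\geq3$) at $n-3$, and value $\ell$ elsewhere. It is
monotone, so by ($*$) it extends to some $F_{u,v}\in\R$.

We may assume that $u\below F_{u,v}(n)$ and $v\below F_{u,v}(n)$. For
$n\geq3$, both follow from monotonicity. For $n=2$, the first does, and we
obtain the second by replacing $F_{u,v}$ with
$F_{u,v}\boxplus[\{1,2\};\ell,v]$, which has the same values at $0$ and
$1$.

As $u$ and $v$ are consecutive, this forces
$F_{u,v}(n)\geq\max(u,v)+2$. If the inequality is strict for one of the
two pairs, Lemma~\ref{lem:gap} concludes. Otherwise the two values at $n$
are $N+3$ and $N+4$. Then $F_{N,N+1}\oplus F_{N+2,N+1}$ agrees with
$F_{N+2,N+1}$ on $\Lambda_{n-1}$, where it is at most $N+2$, and has
value $N+6$ at $n$. It is monotone, so it lies in $\R$, and
Lemma~\ref{lem:gap} concludes again.
\end{proof}

\begin{lem}\label{lem:box}
There is a map $\beta\colon\Lambda_n\to\Nat$ with
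$\beta(x+1)\geq\beta(x)+4$ for all $x<n$, such that $\beta+e\in\R$ for
every $e\colon\Lambda_n\to\{0,1,2\}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:peak}, choose $\ell\geq K_0$ such that
$[\{n\};\ell,b]\in\R$ for all $b\geq\ell+2$. Put $\beta(x)=\ell+2+4x$ for
$x<n$. For each $e'\colon\Lambda_{n-1}\to\{0,1,2\}$, the map $\beta+e'$ is
monotone, so by ($*$) it extends to some $F_{e'}\in\R$. There are finitely
many $e'$, so we may choose $\beta(n)\geq\beta(n-1)+4$ with
$\beta(n)\geq F_{e'}(n)+2$ for all of them. If $e$ restricts to $e'$, then
\[ \beta+e=F_{e'}\oplus[\{n\};\ell,\beta(n)+e(n)]. \]
This map is monotone, so it lies in $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
We show that every monotone $F\colon\Lambda_n\to\Nat$ with $F\geq\beta$
lies in $\R$, by induction on $\sum_xF(x)$. One may then take
$K'=\beta(n)$.

Let $W=\{x\mid F(x)\geq\beta(x)+3\}$. If $W$ is empty,
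Lemma~\ref{lem:box} applies. Otherwise, for $d\in\{2,3\}$, let $F_d$ be
$F-d$ on $W$ and $F$ elsewhere, so that $F_d\geq\beta$. To see that $F_d$
is monotone, let $x'+2\leq x$.
\begin{itemize}
\item If both or neither of $x$ and $x'$ lie in $W$, then
$F_d(x')\below F_d(x)$ because $F(x')\below F(x)$.
\item If only $x'$ does, then $F_d(x')\leq F(x')-2\leq F_d(x)-2$.
\item If only $x$ does, then
$F_d(x')\leq\beta(x')+2\leq\beta(x)-2\leq F_d(x)-2$.
\end{itemize}
By induction, $F_2$ and $F_3$ lie in $\R$. Since $(m-2)\oplus(m-3)=m$ and
$m\oplus m=m$, we have $F=F_2\oplus F_3$. As $F$ is monotone, it lies in
$\R$.
\end{proof}

\end{document}
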